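\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[super]{cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{Global solutions of the extended matrix KP hierarchy\\ and their control by one source}
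\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With a dressing approach based on the Volterra factorization of a positive operator, we solve the Cauchy problem for the Hermitian extended matrix KP hierarchy with a first order Lax operator. Both types of equations with self-consistent sources have unique global solutions for arbitrary Schwartz data, and every localized solution is obtained by the dressing. The matrix size, the order of the time flow and the number and signs of the sources are arbitrary. In particular, the result applies to two types of Davey-Stewartson I equation with self-consistent sources. For the first type we prove that one source of either fixed sign carries any Schwartz potential to any other in any given time. In the $2\times2$ case, the least source energy needed to create or annihilate a potential is $2\sum_p\arsinh\sigma_p$, where the $\sigma_p$ are the singular values of its scattering data, and one source attains this value.
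\end{abstract}

\section{Introduction}

The matrix Kadomtsev-Petviashvili (KP) hierarchy\cite{DJKM,Oevel} contains the $(2+1)$-dimensional $n$-wave system and the Davey-Stewartson (DS) equation. Soliton equations with self-consistent sources, which go back to Mel'nikov\cite{Mel83}, couple a field to the eigenfunctions of its own Lax operator. In the scalar case they form the extended KP hierarchy\cite{SSS,LZL}, for which Wronskian solutions\cite{LLJZ} and bilinear identities\cite{LLZ} are known. Huang, Liu, Yao and Zeng\cite{HLYZ} constructed the extended matrix KP hierarchy and derived from it two types of DS equation with sources. For $2\times2$ matrices they obtained solutions by varying the constants in a dressing operator of finite order.

Larger classes of solutions were found later. Chvartatskyi and Sydorenko\cite{CS} applied binary Darboux transformations to matrix Lax pairs with integral terms. Chvartatskyi, Dimakis and M\"uller-Hoissen\cite{CDM} produced sources by deforming the potential of a binary Darboux transformation on an arbitrary source-free background. These transformations have finite rank, and they do not tell whether given initial data lead to a solution, or whether that solution stays regular.

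The Cauchy problem has been treated in two neighbouring situations. In $1+1$ dimensions, equations with sources were integrated by inverse scattering\cite{Mel90,LL}. In $2+1$ dimensions without sources, inverse scattering for hyperbolic systems was developed by Nizhnik\cite{Niz91,Niz23}, Fokas and Ablowitz\cite{FA}, and Sung and Fokas\cite{SF,FS}, and applied to the $n$-wave and DSI equations. Ismailov\cite{Ism} considered an $n$-wave system with a dispersive term. We know of no corresponding result for the extended matrix KP hierarchy, even for the DSI equation with one source.

In this paper we study the Hermitian reduction of that hierarchy, with one Lax operator of first order and the other of any order. We prove the following.
\begin{itemize}
\item The equations of both types have unique global solutions for all Schwartz data, with no smallness or genericity condition. The dressing reduces each of them to a linear equation (Theorems 3 and 4).
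\item The equations of the first type are exactly controllable, in any time, by a single vector source of a prescribed sign (Theorem 5).
\item For $2\times2$ matrices, the minimal energy needed to create or annihilate a potential is given by a closed formula, and a single source attains it (Theorem 6).
\end{itemize}
Several of our tools are classical. Dressing by Volterra factorization is due to Zakharov and Shabat\cite{ZS}, the factorization theory to Gohberg and Krein\cite{GK}, and producing sources by variation of constants is the idea of Refs.~\citen{LLJZ,HLYZ,CDM}. Without sources, our Theorem 2 is a version of the inverse scattering theory just cited. We prove it in full, because we need it with an integral term in the Lax operator.

Section 2 introduces the equations and the class of solutions. Section 3 gives the dressing approach, and section 4 shows that it reaches every Schwartz potential. The Cauchy problems are solved in section 5. Section 6 treats control by one source, and section 7 concludes.

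\section{The Hermitian extended matrix KP hierarchy}

We begin by recalling the hierarchy\cite{HLYZ}. Let $\p=\p/\p x$ and let $W=1+w_1\p^{-1}+w_2\p^{-2}+\cdots$ have $n\times n$ coefficients, $n\ge2$. For a diagonal differential operator $A$ with constant coefficients, put $M_A=P_{\ge0}(WAW^{-1})$, where $P_{\ge0}$ takes the differential part. One such operator $B$ is singled out, and the hierarchy reads
\begin{equation}\label{hier}
\begin{gathered}
W_{t_A}=M_AW-WA,\qquad W_{\tau_B}=(M_B+\Phi\p^{-1}\Psi^{\top})W-WB,\\
\Phi_{t_A}=M_A(\Phi),\qquad \Psi_{t_A}=-M_A^*(\Psi).
\end{gathered}
\end{equation}
Here $*$ is the formal transpose, and $\Phi,\Psi$ are $n\times N$ matrices. We count each column of $\Phi$ as one source.

Let $\dagger$ denote the Hermitian adjoint. The Hermitian reduction is
\[
A^\dagger=-A,\quad B^\dagger=-B,\quad M_A^\dagger=-M_A,\quad M_B^\dagger=-M_B,\quad \Psi^\top=\e\Phi^\dagger,
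\]
with $\e=\diag(\e_1,\dots,\e_N)$ and $\e_i=\pm1$. On the Schwartz space $\cS$ we take $\p^{-1}=-\int_x^\infty$. We write $\cI(\Phi)=\Phi\e\p^{-1}\Phi^\dagger$, and $\Pi(\Phi)$ for the finite rank operator with kernel $\Phi(x)\e\Phi(x')^\dagger$. Then
\begin{equation}\label{IPi}
\cI(\Phi)+\cI(\Phi)^\dagger=-\Pi(\Phi).
\end{equation}

Fix a real matrix $J=\diag(J_1,\dots,J_n)$ with $J_1>\dots>J_n$, and let $y$ be the time of $J\p$. We have $M_{J\p}=J\p+U$, where $U=[w_1,J]$ is anti-Hermitian with zero diagonal. From now on $B=-B^\dagger$ is any diagonal operator with constant coefficients of order at most $q$, where $q\ge1$. Its time is $t$, and we write $M$ for $M_B$. If the sources are put in the $t$-flow, we get the equation of the \emph{first type}
\begin{equation}\label{first}
U_t-M_y+[J\p+U,M]+[J,\Phi\e\Phi^\dagger]=0,\qquad \Phi_y=J\Phi_x+U\Phi .
\end{equation}
If they are put in the $y$-flow, we get the equation of the \emph{second type}
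\begin{equation}\label{second}
U_t-M_y+[J\p+U,M]+P_{\ge0}[\cI(\Phi),M]=0,\qquad \Phi_t=M(\Phi).
\end{equation}
The diagonal coefficients of $M$ are nonlocal in the fields, so they need a boundary condition. Let $\cP$ be the space of anti-Hermitian matrix functions in $\cS(\R^2)$ with zero diagonal.

\begin{definition}
A solution $(U,\Phi,M)$ on a time interval $I$ is \emph{localized} if the following hold.
\begin{enumerate}
\item $U\in C^\infty(I;\cP)$.
\item For \eqref{first}, $\Phi$ is a smooth function of $(y,t)$ with values in $\cS(\R)$. For \eqref{second}, $\Phi\in C^\infty(I;\cS(\R^2))$.
\item $M=-M^\dagger=B+\sum_{i<q}m_i\p^i$ with smooth $m_i$. For each $t$, the $m_i$ and their $x$-derivatives are bounded on $\R^2$, and $m_i\to0$ uniformly in $x$ as $y\to-\infty$.
\end{enumerate}
\end{definition}

If $D=-D^\dagger$ is a differential operator whose coefficients are bounded with all their derivatives, integration by parts gives
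\[
[D,\cI(\Phi)]=P_{\ge0}[D,\cI(\Phi)]+D(\Phi)\e\p^{-1}\Phi^\dagger+\Phi\e\p^{-1}D(\Phi)^\dagger ,
\]
as in Lemma 1 of Ref.~\citen{HLYZ}. Therefore a localized solution satisfies
\begin{equation}\label{zc}
[\p_y-\cM,\ \p_t-\cN]=0
\end{equation}
on smooth functions of $(y,t)$ with values in $\cS(\R)$, where
\[
\begin{array}{lll}
\cM=J\p+U,&\cN=M+\cI(\Phi)&\text{for the first type},\\
\cM=J\p+U+\cI(\Phi),&\cN=M&\text{for the second type}.
\end{array}
\]
The differential part of \eqref{zc} is the first equation of \eqref{first} or \eqref{second}.

In the next two examples $J=\diag(1,-1)$, $B=-iJ\p^2$, and
\[
U=\begin{pmatrix}0&r\\-\bar r&0\end{pmatrix},\qquad \Phi=(\phi_{ji}),\qquad \rho=\Phi\e\Phi^\dagger,\qquad M=-i(J\p^2+U\p+m).
\]
The real functions $p_1,p_2$ tend to zero as $y\to-\infty$.

\begin{example}
With $m=\frac12(U_x+JU_y)+\diag(p_1,-p_2)$, equation \eqref{first} is the first type of DSI equation with self-consistent sources,
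\begin{gather*}
ir_t=\tfrac12(r_{xx}+r_{yy})+(p_1+p_2)r-2i\rho_{12},\qquad \Phi_y=J\Phi_x+U\Phi,\\
(\p_y-\p_x)p_1=\tfrac12(\p_y+\p_x)|r|^2,\qquad (\p_y+\p_x)p_2=\tfrac12(\p_y-\p_x)|r|^2 .
\end{gather*}
\end{example}

\begin{example}
With $m=\frac12(U_x+JU_y)+\rho^{\rm off}+\diag(p_1,-p_2)$, equation \eqref{second} is the second type,
\begin{gather*}
ir_t=\tfrac12(r_{xx}+r_{yy})+(p_1+p_2+\rho_{22}-\rho_{11})r+\rho_{12,y}+\sum_k\e_k(\phi_{1k,x}\bar\phi_{2k}-\phi_{1k}\bar\phi_{2k,x}),\\
i\Phi_t=J\Phi_{xx}+U\Phi_x+m\Phi,\\
(\p_y-\p_x)p_1=\tfrac12(\p_y+\p_x)|r|^2-2\rho_{11,x},\qquad (\p_y+\p_x)p_2=\tfrac12(\p_y-\p_x)|r|^2-2\rho_{22,x}.
\end{gather*}
\end{example}

\begin{remark}
Ref.~\citen{HLYZ} takes $U_{21}=\bar r$. For the first type, exchanging $x$ with $y$ and $r$ with $-r$ turns that Lax operator into ours. For the second type it is a different real form.
\end{remark}

\section{Generalized dressing approach}

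Let $\cK$ be the space of integral operators on $L^2(\R;\mathbb C^n)$ with kernel in $\cS(\R^2)$. Let $\cV$ be the space of operators
\[
(Kf)(x)=\int_x^\infty K(x,x')f(x')\,dx'
\]
whose kernel is smooth on $x'\ge x$ and rapidly decreasing there with all derivatives. Consider the sums $D+K$, where $K\in\cV$ and $D$ is a differential operator whose coefficients are constants plus Schwartz functions. They form an algebra, and the parts $D$ and $K$ are unique. Repeated integration by parts assigns to $K$ the symbol $\sum_{i\ge1}w_i\p^{-i}$, where
\[
w_i=(-1)^i(\p_{x'}^{\,i-1}K)(x,x),
\]
and this assignment respects products.

We call $G=1+F$ \emph{positive} if $F\in\cK$ and $G=G^\dagger\ge c$ for some $c>0$. For $\xi\in[-\infty,\infty]^n$, let $P=P_\xi$ be the projection that cuts the $j$-th component to $s>\xi_j$. Define
\begin{equation}\label{R}
R_\xi=F-FP(PGP)^{-1}PF=F(1+PF)^{-1}=(1+FP)^{-1}F,
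\end{equation}
where $PGP$ is inverted on the range of $P$. Let $R(\xi;s,s')$ be its kernel. The \emph{dressing operator} of $G$ is
\begin{equation}\label{W}
W[G]=1+K,\qquad K(x,x')=-R\big((x,\dots,x);x,x'\big),\quad x'\ge x .
\end{equation}

\begin{theorem}
Let $G$ be positive and $W=W[G]$. Then $W^{\pm1}\in1+\cV$ and $WGW^\dagger=1$. Suppose that $G$ depends smoothly on $\tau$ and
\begin{equation}\label{Gflow}
G_\tau=(B+Y)G+G(B+Y)^\dagger+\Pi(h),
\end{equation}
where $Y\in\cV$ and $h$ is an $n\times N$ Schwartz function. Then $M_B=P_{\ge0}(WBW^{-1})$ satisfies $M_B^\dagger=-M_B$, and
\begin{equation}\label{Wflow}
W_\tau=\big(M_B+\cI(Wh)\big)W-W(B+Y).
\end{equation}
\end{theorem}

The proof rests on one lemma.

\begin{lemma}
$R_\xi$ belongs to $\cK$ and is smooth in $\xi\in\R^n$ and in any parameters on which $F$ depends smoothly. If $F$ and its parameter derivatives are bounded in $\cK$ and $c$ is fixed, then $R_\xi$ and all its derivatives are bounded in $\cK$, uniformly in $\xi$.
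\end{lemma}

\begin{proof}
The first formula in \eqref{R} gives
\[
|\p_s^\alpha\p_{s'}^\beta R|\le|\p_s^\alpha\p_{s'}^\beta F|+c^{-1}\|\p_s^\alpha F(s,\cdot)\|\,\|\p_{s'}^\beta F(\cdot,s')\| ,
\]
which bounds $R_\xi$ in $\cK$. For two pairs $(F,\xi)$ and $(F',\xi')$, the other two formulas give
\begin{equation}\label{res}
R-R'=(1-RP)(F-F')(1-P'R')+R(P'-P)R' .
\end{equation}
So $R$ is continuous, and then differentiable, with
\begin{equation}\label{dR}
\p_{\xi_l}R_{jk}(\xi;s,s')=R_{jl}(\xi;s,\xi_l)R_{lk}(\xi;\xi_l,s'),\qquad R_\tau=(1-RP)F_\tau(1-PR).
\end{equation}
The higher derivatives are bounded by induction.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By Lemma 1, $K\in\cV$. The identity $R+RPF=F$ is the Marchenko equation
\[
K(x,x')+F(x,x')+\int_x^\infty K(x,s)F(s,x')\,ds=0,\qquad x'\ge x.
\]
It says that $WG\in1+\cV^\dagger$. Hence $WGW^\dagger\in1+\cV^\dagger$, and since this operator is self-adjoint it equals $1$. As $K$ is compact, $W$ is invertible, and $W^{-1}=GW^\dagger\in1+\cV$.

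Put $X=W_\tau W^{-1}+W(B+Y)W^{-1}$. Then $X=M_B+K_1$ with $K_1\in\cV$. Differentiating $WGW^\dagger=1$ and using \eqref{Gflow}, we get $X+X^\dagger=-\Pi(Wh)$. The differential part of this identity is $M_B+M_B^\dagger=0$. Its kernel on $x'>x$ gives $K_1=\cI(Wh)$.
\end{proof}

\begin{remark}
If $G_{t_A}=[A,G]$, $h_{t_A}=Ah$ and $G_{\tau_B}=[B,G]+\Pi(h)$, then the symbol of $W$, together with $\Phi=Wh$ and $\Psi=\bar\Phi\e$, solves the whole hierarchy \eqref{hier}. The term $Y$ will be used in section 5 to keep the boundary condition on $M$.
\end{remark}

\section{Completeness of the dressing approach}

Let $E_y=e^{yJ\p}$, so that $(E_yf)_j(x)=f_j(x+J_jy)$. Let $\cT$ be the group of operators $T\in1+\cK$ with $T_{jj}=1$ and $T_{jk}=0$ for $j<k$. A \emph{potential} is a pair $(U,\Phi)$ with $U\in\cP$ and $\Phi\in\cS(\R^2)$ of size $n\times N$. A pair $(T,h)$ with $T\in\cT$ and $h=h(s,y)\in\cS(\R^2)$ of size $n\times N$ is \emph{admissible} if
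\begin{equation}\label{Gy}
G(y)=TT^\dagger+\int_{-\infty}^y\Pi\big(h(\cdot,y')\big)\,dy'\ \ge c>0\qquad\text{for all }y .
\end{equation}
We allow $N=0$, and then every $T\in\cT$ is admissible. For an admissible pair we set
\begin{equation}\label{dress}
W=W[E_yG(y)E_y^{-1}],\qquad \cW=WE_y,\qquad U=[w_1,J],\qquad \Phi=\cW h .
\end{equation}
In this section $\cM=J\p+U+\cI(\Phi)$. Theorem 1, applied with $J\p$ in place of $B$, gives
\begin{equation}\label{Wy}
\cW_y=\cM\cW,\qquad \cW\,G(y)\,\cW^\dagger=1 .
\end{equation}

\begin{theorem}
The map \eqref{dress} is a bijection from admissible pairs onto potentials. In particular, for $N=0$ it is a bijection from $\cT$ onto $\cP$.
\end{theorem}

We call $(T,h)$ the \emph{scattering data} of $(U,\Phi)$. Four lemmas prepare the proof.

\begin{lemma}
For an admissible pair, $(U,\Phi)$ is a potential. The $w_i$ and their $x$-derivatives are bounded and tend to zero uniformly in $x$ as $y\to-\infty$. Moreover, $E_y^{-1}\cW\to T^{-1}$ in operator norm as $y\to-\infty$.
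\end{lemma}

\begin{proof}
Form $R$ from $G(y)$ and put $\xi_j=x+J_jy$. The kernel of $W-1$ is $K_{jk}(x,x')=-R_{jk}(\xi;\xi_j,x'+J_ky)$. Hence, with $\Phi_j$ and $h_j$ denoting rows,
\begin{equation}\label{UPhi}
\begin{aligned}
U_{jk}&=(J_k-J_j)R_{jk}(\xi;\xi_j,\xi_k),\\
\Phi_j&=h_j(\xi_j,y)-\sum_k\int_{\xi_k}^\infty R_{jk}(\xi;\xi_j,s)h_k(s,y)\,ds .
\end{aligned}
\end{equation}
For $j\ne k$, both $(\xi_j,\xi_k)$ and $(\xi_j,y)$ are linear coordinates on the plane. By Lemma 1, $U$ and $\Phi$ are Schwartz functions. Since $R=R^\dagger$, we have $U\in\cP$.

By \eqref{dR}, the entries of the $w_i$ and their $x$-derivatives are polynomials without constant term in the numbers $(\p_s^\alpha\p_{s'}^\beta R_{jk})(\xi;\xi_j,\xi_k)$. These numbers decrease rapidly in $(\xi_j,\xi_k)$. So it is enough to prove that
\begin{equation}\label{Rjj}
R_{jj}(\xi;\cdot,\cdot)\to0\ \text{ in }\cS(\R^2)\qquad\text{as }y\to-\infty\text{ with }\xi_j\text{ bounded}.
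\end{equation}
In this limit $\xi_l\to-\infty$ for $l<j$, $\xi_l\to+\infty$ for $l>j$, and $G(y)\to TT^\dagger$. By \eqref{res}, $R-R^0\to0$ in $\cK$, where $R^0$ is formed from $TT^\dagger$ at $(-\infty,\dots,-\infty,\xi_j,\infty,\dots,\infty)$. Let $R'$ be $R^0$ with $\xi_j=\infty$. Then $1+R'_{jj}$ is the Schur complement of the leading block of size $j-1$ in the leading block of size $j$ of $TT^\dagger$. It equals $1$, because $T$ is lower unitriangular. Thus $R'_{jj}=0$, and \eqref{res} gives
\[
R^0_{jj}=R'_{jj}-R^0_{jj}\mathbf 1_{s>\xi_j}R'_{jj}=0 .
\]
This proves \eqref{Rjj}.

Finally, the $(j,k)$ entry of $E_y^{-1}\cW-1$ has the kernel
\[
-R_{jk}(\xi;s,s')\,\mathbf 1_{\{s'-s>(J_k-J_j)y\}},\qquad \xi_l=s+(J_l-J_j)y .
\]
By dominated convergence it has a limit in $L^2(\R^2)$ as $y\to-\infty$, and the limit is zero for $k\ge j$. So $E_y^{-1}\cW$ tends to a lower unitriangular operator $Z$. By \eqref{Wy}, $ZT$ is unitary. Being also lower unitriangular, it equals $1$.
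\end{proof}

\begin{lemma}
Let $\Gamma$ be a real diagonal matrix and let $Q\in\cS(\R^2)$ satisfy $Q_{jk}=0$ whenever $\Gamma_j=\Gamma_k$. For $f\in\cS(\R)$, the system
\[
\varphi_\eta=\Gamma\varphi_\zeta+Q\varphi
\]
has exactly one bounded solution with $\varphi_j(s-\Gamma_j\eta,\eta)\to f_j(s)$ as $\eta\to-\infty$. Let $Sf$ be the corresponding limit as $\eta\to+\infty$. If $\Gamma_j\ne\Gamma_k$, then $S_{jk}$ has a kernel in $\cS(\R^2)$, which depends smoothly on any parameters in $Q$.
\end{lemma}

\begin{proof}
Uniqueness follows by integrating along characteristics and applying Gronwall's inequality in the supremum norm.

For integers $m,l$ let $H^{m,l}=\{f:(1+\zeta^2)^{l/2}f\in H^m\}$. Let a tilde denote conjugation, $\tilde Q=e^{-\eta\Gamma\p_\zeta}Qe^{\eta\Gamma\p_\zeta}$. For any Schwartz $Q$, the norm of $\tilde Q(\eta):H^{m,l}\to H^{m,l'}$ decreases rapidly in $\eta$. So the propagator $\Omega(\eta,\eta')$ of $f_\eta=\tilde Qf$ exists for $-\infty\le\eta,\eta'\le\infty$ and is uniformly bounded on each $H^{m,l}$. This gives existence, with $S=\Omega(\infty,-\infty)$.

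Use the block decomposition defined by $\Gamma$. Put $\Lambda=\p_\zeta-1$, $\omega_0=1$ and
\[
\kappa_i=\omega_{i,\eta}-\Gamma\omega_{i,\zeta}-Q\omega_i-[\Gamma,\omega_i].
\]
Suppose that $\kappa_i$ is off-diagonal and Schwartz, as $\kappa_0=-Q$ is. Define $\omega_{i+1}^{\rm off}$ by $[\Gamma,\omega_{i+1}]=\kappa_i$. Define $\omega_{i+1}^{\rm diag}$ by integrating
\[
(\p_\eta-\Gamma\p_\zeta)\omega_{i+1}^{\rm diag}=(Q\omega_{i+1}^{\rm off})^{\rm diag}
\]
from $\eta=-\infty$. This function is bounded with all derivatives, so $\kappa_{i+1}$ is again off-diagonal and Schwartz.

The operator $\Theta=\sum_{i\le p}\omega_i\Lambda^{-i}$ satisfies $\p_\eta\tilde\Theta=\tilde Q\tilde\Theta+\tilde\kappa_p\Lambda^{-p}$. Its conjugate $\tilde\Theta$ tends to $1$ at $-\infty$ and to a block diagonal operator $\tilde\Theta_+$ at $+\infty$. Therefore
\[
S=\tilde\Theta_+-\int_{\R}\Omega(\infty,\eta)\,\tilde\kappa_p(\eta)\Lambda^{-p}\,d\eta .
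\]
The off-diagonal blocks of $S$ thus map $H^{m,l}$ to $H^{m+p,l'}$ for all $m,l,l'$ and $p\ge0$, so their kernels are Schwartz functions. The same bounds hold after differentiating the integral in a parameter.
\end{proof}

Let $X^m$ be the Hilbert space with norm
\[
\|f\|_m^2=\sum_{qi+j\le m}\|x^i\p^jf\|_{L^2}^2 .
\]
Then $\bigcap_mX^m=\cS$. We have $e^{-tB}xe^{tB}=x+t[x,B]$, and $[x,B]$ has constant coefficients and order less than $q$. So $e^{tB}$ is a strongly continuous group on $X^m$ with polynomially growing norm. The same holds for $E_y$.

We say that $\psi(x,y)$ has \emph{incoming profile} $a$ if $\psi_j(s-J_jy,y)\to a_j(s)$ as $y\to-\infty$.

\begin{lemma}
For each potential there are operators $\cU(y)=E_y\Omega(y)$ such that, for $a\in\cS$, the function $\cU a$ is the only bounded solution of $\psi_y=\cM\psi$ with incoming profile $a$. The operators $\Omega(y)^{\pm1}$ are uniformly bounded on each $X^m$ and tend to $1$ as $y\to-\infty$. The operator $\Omega(y)-1$ is Hilbert-Schmidt. If $N=0$, then $\cU(y)$ is unitary.
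\end{lemma}

\begin{proof}
The operator $\Delta(y)=E_y^{-1}(U+\cI(\Phi))E_y$ is strongly continuous on $X^m$, and its norms on $X^m$ and on $L^\infty$ decrease rapidly. Solve $\Omega_y=\Delta\Omega$, $\Omega(-\infty)=1$ by iteration. Uniqueness follows from Gronwall's inequality in $L^\infty$. For $N=0$, unitarity follows from $\Delta^\dagger=-\Delta$.

It remains to prove the Hilbert-Schmidt property. Let $w$ be the off-diagonal solution of $[w,J]=U$, and put $\Lambda=\p-1$. Then
\[
\p_y\big(E_y^{-1}w\Lambda^{-1}E_y\big)=E_y^{-1}\big(U+(U+w_y-Jw_x)\Lambda^{-1}\big)E_y .
\]
The operators $\cI(\Phi)$ and $g\Lambda^{-1}$, for $g\in\cS(\R^2)$, have Hilbert-Schmidt norms that decrease rapidly in $y$. Hence $\Xi(y)=\int_{-\infty}^y\Delta$ is bounded in the Hilbert-Schmidt norm. Integration by parts gives $\Omega-1=\Xi\Omega-\int_{-\infty}^y\Xi\Delta\Omega$, which is Hilbert-Schmidt.
\end{proof}

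\begin{lemma}
Fix a potential and let $H_{k,c}$ be the half-plane $x+J_ky>c$.
\begin{enumerate}
\item[(i)] If $a\in\cS$, $a_j=0$ for $j\le k$, and $\cU a$ vanishes on some $H_{k,c}$, then $a=0$.
\item[(ii)] There is a unique $Z\in\cT$ with the following property. If $f\in\cS$ has only a $k$-th component and vanishes on $(c,\infty)$, then $\cU Zf$ vanishes on $H_{k,c}$.
\end{enumerate}
The operator $Z$ depends smoothly on any parameters in the potential.
\end{lemma}

\begin{proof}
With $\chi=\p^{-1}(\Phi^\dagger\psi)$, the equation $\psi_y=\cM\psi$ becomes
\begin{equation}\label{big}
\psi_y=J\psi_x+U\psi+\Phi\e\chi,\qquad \chi_x=\Phi^\dagger\psi,
\end{equation}
with $\chi\to0$ as $x\to+\infty$. Choose $\gamma$ with $J_k>\gamma>J_{k+1}$, where $J_{n+1}=-\infty$. In the coordinates $\zeta=y$, $\eta=-(x+\gamma y)$, the system \eqref{big} has the form of Lemma 3, with $\Gamma_j=(\gamma-J_j)^{-1}$ for $\psi_j$ and $\Gamma=0$ for $\chi$. Along the characteristics, $\eta\to-\infty$ means
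\[
y\to-\infty\ \text{ for }\psi_j,\ j\le k;\qquad y\to+\infty\ \text{ for }\psi_j,\ j>k;\qquad x\to+\infty\ \text{ for }\chi .
\]
In this direction $x+J_ky$ is constant on the characteristics of $\psi_k$ and increases to $+\infty$ on all the others.

In (i) all the limits at $\eta=-\infty$ vanish, so the solution is zero by Lemma 3. This also gives the uniqueness in (ii).

For existence, take the solution whose limit at $\eta=-\infty$ is $f_k(x+J_ky)$ for $\psi_k$ and zero for the other components. Its incoming profile has components $0$ for $j<k$, $f_k$ for $j=k$, and $Z_{jk}f_k$ for $j>k$. Here $Z_{jk}$ is $S_{jk}$ with linearly rescaled variables, so $Z\in\cT$, and $\psi=\cU Zf$ by Lemma 4. Backward characteristics from $H_{k,c}$ stay in $H_{k,c}$, and the limits along them are zero. Gronwall's inequality on $H_{k,c}$ shows that $\psi$ vanishes there.
\end{proof}

\begin{proof}[Proof of Theorem 2]
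Let $(T,h)$ be admissible. By \eqref{Wy}, $\cU^{-1}\cW$ does not depend on $y$, so Lemma 2 gives
\begin{equation}\label{WU}
\cW=\cU T^{-1}.
\end{equation}
Since $W\in1+\cV$, the operator $T^{-1}$ has the property in Lemma 5(ii). So the potential determines $T$, and then $h=\cW^{-1}\Phi$. This proves injectivity.

Conversely, given a potential, put $T=Z^{-1}$, $\cJ=\cU Z$ and $h=\cJ^{-1}\Phi$. By Lemma 4, $\|h(\cdot,y)\|_m$ decreases rapidly for every $m$. The same holds for its $y$-derivatives, since $\p_y^ih=\cJ^{-1}(\p_y-\cM)^i\Phi$. So $h\in\cS(\R^2)$.

By \eqref{IPi}, $\cM+\cM^\dagger=-\Pi(\Phi)$, which gives $\p_y(\cJ^\dagger\cJ)^{-1}=\Pi(h)$. The operator $(\cJ^\dagger\cJ)^{-1}$ tends to $TT^\dagger$ as $y\to-\infty$, so it equals $G(y)$. As $\cJ$ is uniformly bounded on $L^2$, the pair $(T,h)$ is admissible.

Form $\cW$ from $(T,h)$, and consider $O=\cJ\cW^{-1}=(E_y\Omega ZE_y^{-1})W^{-1}$ at a fixed $y$. It is unitary by \eqref{Wy}, and $O-1$ is Hilbert-Schmidt by Lemma 4. By Lemma 5(ii), $O$ maps each $L^2(-\infty,x)$ into itself. By the Fredholm alternative it maps this space onto itself, so $O^\dagger=O^{-1}$ preserves it too. The kernel of $O-1$ therefore vanishes almost everywhere on both sides of the diagonal, and $O=1$.

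Thus $\cW=\cJ$. It follows that $\cW h=\Phi$ and $\cW_y\cW^{-1}=\cM$, so \eqref{dress} returns the given potential.
\end{proof}

\section{Global solutions for the extended matrix KP hierarchy}

In the first type the Lax operator $J\p+U$ has no integral term, so we use section 4 with $N=0$ and the scattering data reduce to $T$. The source of a localized solution is $\Phi=\cU a$, where $a=\cU^{-1}\Phi\in C^\infty(I;\cS(\R))$ is its incoming profile. Let $a_j$ be the rows of $a$, and put
\begin{equation}\label{YC}
Y=\diag\big(\cI(a_1),\dots,\cI(a_n)\big),\qquad C_{jk}=\begin{cases}\Pi(a)_{jk},&j>k,\\0,&j\le k.\end{cases}
\end{equation}
In the next two theorems, $I$ is any interval containing $0$, and it may be $\R$.

\begin{theorem}
For every $U_0\in\cP$ and every $a\in C^\infty(I;\cS(\R))$ of size $n\times N$, equation \eqref{first} has exactly one localized solution on $I$ with $U(0)=U_0$ whose source has incoming profile $a$. It is obtained by dressing the solution of the linear equation
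\begin{equation}\label{Tflow}
T_t=[B+Y,T]+TC,\qquad T(0)=T_0,
\end{equation}
where $T_0$ is the scattering data of $U_0$. The source is $\Phi=\cW Ta$.
\end{theorem}

\begin{theorem}
For every potential $(U_0,\Phi_0)$, equation \eqref{second} has exactly one localized solution on $I$ with this initial value. If $(T_0,h_0)$ is the scattering data of $(U_0,\Phi_0)$, the solution is obtained by dressing
\begin{equation}\label{Thflow}
T(t)=e^{tB}T_0e^{-tB},\qquad h(t)=e^{tB}h_0 .
\end{equation}
\end{theorem}

The uniqueness statements come from the following lemma.

\begin{lemma}
The scattering data of a localized solution of \eqref{first} satisfy \eqref{Tflow}, and
\begin{equation}\label{Wt}
\cW_t=\cN\cW-\cW(B+Y).
\end{equation}
The same holds for \eqref{second} with $Y=C=0$.
\end{lemma}

\begin{proof}
Let $b\in C^\infty(I;\cS)$ and $\psi=\cU b$. The iteration series for $\Omega$ may be differentiated in $t$. It shows that $\Omega_t$ is uniformly bounded on $X^m$ and tends to zero as $y\to-\infty$. By \eqref{zc}, $\psi_t-\cN\psi$ is a bounded solution of the same linear equation as $\psi$. We compute its incoming profile.

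The profile of $\psi_t$ is $b_t$. That of $M\psi$ is $Bb$, by the boundary condition. For the first type we also need the $j$-th component of $\cI(\Phi)\psi$ at $x=s-J_jy$, which is
\[
-\Phi_j\e\sum_k\int_x^\infty\Phi_k^\dagger\psi_k\,dx' .
\]
In the variable $s'=x'+J_ky$, the $k$-th integral runs over $s'>s+(J_k-J_j)y$. As $y\to-\infty$, this range becomes $\R$ for $k<j$, $(s,\infty)$ for $k=j$, and empty for $k>j$. So the profile of $\cI(\Phi)\psi$ is $(Y-C)b$. By Lemma 4,
\begin{equation}\label{prof}
(\p_t-\cN)\,\cU b=\cU\big(b_t-(B+Y-C)b\big).
\end{equation}

Take $b=Zf$, where $Z=T^{-1}$ and $f$ does not depend on $t$. By \eqref{WU} and \eqref{prof},
\[
(\p_t-\cN)\cW f+\cW(B+Y)f=\cU Df,\qquad D=Z_t-[B+Y,Z]+CZ .
\]
Let $f\in C_c^\infty$ have only a $k$-th component and vanish on $(c,\infty)$. Then $(B+Y)f$ also has only a $k$-th component and vanishes on $(c,\infty)$. So the left side vanishes on $H_{k,c}$. Since $D$ is strictly lower triangular, Lemma 5(i) gives $Df=0$. Hence $D=0$, which is equivalent to the equation in \eqref{Tflow} and gives \eqref{Wt}.
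\end{proof}

\begin{proof}[Proof of Theorem 3]
The operators $Y$, $C$ and their adjoints are bounded on each $X^m$ and smooth in $t$. Conjugation by $e^{tB}$ is a strongly continuous group on the Hilbert space $X^m\otimes X^m$ of kernels. So \eqref{Tflow}, as an equation for $T-1$, is a bounded affine perturbation of this group. Duhamel's formula and iteration give a unique solution on $I$, strictly lower triangular, in each of these spaces. Hence $T(t)\in\cT$, and $T$ is smooth in $t$ by the equation.

By Lemma 6 and Theorem 2, the data determine $U$, $\cW$ and $\Phi$, and then \eqref{Wt} determines $M$. This proves uniqueness.

For existence, let $T$ solve \eqref{Tflow}. The operator $G=TT^\dagger$ is positive at every time, because $T$ is unitriangular and hence invertible. By \eqref{IPi}, $C+C^\dagger-Y-Y^\dagger=\Pi(a)$, and therefore
\[
G_t=(B+Y)G+G(B+Y)^\dagger+\Pi(Ta).
\]
Since $Y$ is diagonal, $E_yYE_y^{-1}\in\cV$. Theorem 1, applied to $E_yGE_y^{-1}$, gives \eqref{Wt} with $\cN=M_B+\cI(\Phi)$ and $\Phi=\cW Ta$. By \eqref{WU}, $\Phi=\cU a$. So $\Phi$ solves its linear equation and has incoming profile $a$.

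Cross-differentiating \eqref{Wy} and \eqref{Wt} gives \eqref{zc}, and hence \eqref{first}. By Lemma 1 and \eqref{UPhi}, $U\in C^\infty(I;\cP)$. The coefficients of $M_B-B$ are polynomials without constant term in the entries of the $w_i$ and their $x$-derivatives, so Lemma 2 gives the boundary condition.
\end{proof}

\begin{proof}[Proof of Theorem 4]
The data \eqref{Thflow} give $G(y,t)=e^{tB}G(y,0)e^{-tB}$. As $e^{tB}$ is unitary, they are admissible for all $t$ with the same $c$, whatever the signs $\e_i$ are. Theorem 1 gives $\cW_t=M_B\cW-\cW B$. Hence $\Phi=\cW h$ satisfies $\Phi_t=M_B(\Phi)$, and cross-differentiation with \eqref{Wy} gives \eqref{second}. The solution is localized by Lemmas 1 and 2.

Conversely, for a localized solution Lemma 6 gives $T_t=[B,T]$ and $\cW_t=M\cW-\cW B$. Then $\Phi=\cW h$ and $\Phi_t=M(\Phi)$ imply $h_t=Bh$. So the data are \eqref{Thflow}, and they determine $U$, $\Phi$ and $M$.
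\end{proof}

\begin{remark}
The flows \eqref{Thflow} for different $B$ commute. So every Schwartz potential extends to a solution of the hierarchy \eqref{hier}, with the sources in the $y$-flow, for all real values of any finite set of times. In \eqref{Tflow}, the operator $Y$ plays a role similar to that of the boundary values of the mean flow in the work of Fokas and Santini\cite{FSa}. Here it is an integral operator generated by the source itself.
\end{remark}

\section{Solutions with one source and prescribed end states}

By Theorem 3, the incoming profile in the first type is free, so it may be used as a control. Let $N=1$ and fix the sign $\e$. The forcing $C$ in \eqref{Tflow} then has entries of rank at most one, while the entries of $T$ have in general infinite rank. Nevertheless every state can be reached exactly.

\begin{theorem}
Let $N=1$, $\e=\pm1$ and $t_1>0$. For any $U_0,U_1\in\cP$ there is a profile $a\in C_c^\infty((0,t_1);\cS)$ such that the solution of \eqref{first} with $U(0)=U_0$ satisfies $U(t_1)=U_1$.
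\end{theorem}

The \emph{energy} of the sources is
\[
\mathcal E=\int_0^{t_1}\!\!\int_{\R}\tr(\Phi^\dagger\Phi)\,dx\,dt=\int_0^{t_1}\|a(t)\|_{L^2}^2\,dt .
\]
It does not depend on $y$, because $\cU$ is unitary. For $n=2$, let $\sigma_1\ge\sigma_2\ge\cdots$ be the nonzero singular values of the entry $T_{21}$ of the scattering data of $U$, and put
\[
\theta(U)=\sum_p\arsinh\sigma_p .
\]

\begin{theorem}
Let $n=2$ and $t_1>0$. Every localized solution of \eqref{first} on $[0,t_1]$, with any number of sources of any signs, satisfies
\begin{equation}\label{lower}
\mathcal E\ge2\,\big|\theta(U(t_1))-\theta(U(0))\big| .
\end{equation}
For every $U_0\in\cP$ and either sign, one source carries $U_0$ to $0$ with $\mathcal E=2\theta(U_0)$. Likewise, one source carries $0$ to $U_0$ with this energy.
\end{theorem}

We use two lemmas on scalar operators, in which $I$ is a bounded open interval with left end $t_0$. We write $u\otimes v$ for the operator with kernel $u(x)\overline{v(x')}$.

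\begin{lemma}
Let $X=\sum_p\sigma_p\,u_p\otimes v_p$, $\sigma_p>0$, be the singular value decomposition of an operator with Schwartz kernel. Then $\sigma_p$ decreases faster than any power of $p$. There are real functions $\varphi_p\in C_c^\infty(I)$ with disjoint supports and $\int\varphi_p^2=1$ such that
\[
\sum_pc_p\varphi_p(t)u_p\quad\text{and}\quad\sum_pc_p\varphi_p(t)v_p
\]
belong to $C_c^\infty(I;\cS)$ whenever $c_p=O(\sigma_p^{1/2})$.
\end{lemma}

\begin{proof}
Let $H=x^2-\p^2$. The operators $H^mX$ and $H^mX^\dagger$ are bounded, so $\sigma_p\le\|H^mX\|(2p-1)^{-m}$. From $\sigma_pu_p=Xv_p$ we get $\|H^{4m}u_p\|\le C_m\sigma_p^{-1}$. By the spectral theorem and H\"older's inequality,
\[
\|H^mu_p\|\le\|H^{4m}u_p\|^{1/4}\le C_m^{1/4}\sigma_p^{-1/4}.
\]
So $c_pu_p$ decreases rapidly in every Schwartz seminorm, and so does $c_pv_p$. Take for $\varphi_p$ rescaled copies of one bump function, on disjoint intervals of length proportional to $p^{-2}$ in a compact part of $I$. Each derivative of $\varphi_p$ grows polynomially in $p$, so the series converge with all derivatives.
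\end{proof}

Call an operator \emph{regular} if it, its inverse and their adjoints are bounded on every $X^m$. Let $b$ be a diagonal entry of $B$. For a scalar $a\in C_c^\infty(I;\cS)$ and a regular $V_0$, the solution of
\begin{equation}\label{V}
V_t=(b+\cI(a))V,\qquad V(t_0)=V_0,
\end{equation}
is regular at all times. By \eqref{IPi} it satisfies
\begin{equation}\label{VV}
\p_t(V^\dagger V)^{-1}=\e\,(V^{-1}a)\otimes(V^{-1}a),\qquad \p_t(V^\dagger V)=-\e\,(V^\dagger a)\otimes(V^\dagger a).
\end{equation}
The next lemma allows us to prescribe $V^{-1}a$ or $V^\dagger a$ in place of $a$.

\begin{lemma}
Let $u,v\in C_c^\infty(I;\cS)$.
\begin{enumerate}
\item[(i)] If $(V_0^\dagger V_0)^{-1}+\e\int_{t_0}^tu\otimes u\ge c>0$ on $I$, there is $a\in C_c^\infty(I;\cS)$ with $V^{-1}a=u$.
\item[(ii)] If $V_0^\dagger V_0-\e\int_{t_0}^tv\otimes v\ge c>0$ on $I$, there is $a\in C_c^\infty(I;\cS)$ with $V^\dagger a=v$.
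\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have to solve the nonlinear equation $V_t=(b+\cI(Vu))V$. Clearly $\|\cI(a)f\|_0\le\|a\|_0^2\|f\|_0$. For $m\ge1$ we claim that
\begin{equation}\label{tame}
\|\cI(a)f\|_m\le C_m\big(\|a\|_m\|a\|_0\|f\|_0+\|a\|_{m-1}^2\|f\|_{m-1}\big).
\end{equation}
Up to constants, $x^i\p^j(\cI(a)f)$ is a sum of $x^ia^{(j)}\p^{-1}(\bar af)$ and of products $x^ia^{(j_1)}\bar a^{(j_2)}f^{(j_3)}$ with $j_1+j_2+j_3=j-1$. The first expression is bounded by the first term of \eqref{tame}. For $m=1$ the only product is $|a|^2f$, and $\|a\|_{L^\infty}^2\le\|a\|_1\|a\|_0$. For $m\ge2$, put the weight and the $L^2$ norm on the factor with most derivatives. The other two factors have at most $m-2$ derivatives, so their supremum norms are controlled by $\|\cdot\|_{m-1}$. This proves \eqref{tame}.

Thus $a\mapsto\cI(a)$ is a bounded quadratic map from $X^m$ to the operators on $X^m$. Duhamel's formula and contraction give a unique local solution, strongly continuous on $X^0,\dots,X^m$, which continues as long as its operator norms are bounded. It solves \eqref{V} with $a=Vu$, so it is invertible. By \eqref{VV} and the hypothesis, $(V^\dagger V)^{-1}\ge c$, which bounds $V$ on $X^0$. If $V$ is bounded on $X^0$ and $X^{m-1}$, then \eqref{tame} gives
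\[
\|\cI(Vu)V\|_{X^m\to X^m}\le C\big(1+\|V\|_{X^m\to X^m}\big),
\]
and Gronwall's inequality bounds $V$ on $X^m$. So $V$ exists on all of $I$ in every $X^m$. By the equation, $a=Vu$ is smooth with values in $\cS$.

(ii) Let $\iota$ be the reflection $x\mapsto-x$. Then $V$ solves \eqref{V} exactly when $\hat V=\iota(V^\dagger)^{-1}$ solves it with $(b,\e,a)$ replaced by $(\iota b\iota,-\e,\iota a)$. We have $\hat V^{-1}\iota a=V^\dagger a$ and $(\hat V^\dagger\hat V)^{-1}=V^\dagger V$, so (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem 5]
Reversing time in \eqref{first} replaces $(B,M,\e)$ by $(-B,-M,-\e)$. So it is enough to carry any $U_0$ to $0$, for every $B$, sign and time. We can then go from $U_0$ to $0$ in the first half of the interval and from $0$ to $U_1$ in the second.

Let $V=\diag(V_1,\dots,V_n)$ solve $V_t=(B+Y)V$, $V(0)=1$, and write $T=V\hat TV^{-1}$. Then \eqref{Tflow} becomes
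\begin{equation}\label{That}
\hat T_t=\hat T\,V^{-1}CV,\qquad (V^{-1}CV)_{jk}=\e\,(V_j^{-1}a_j)\otimes(V_k^\dagger a_k),\quad j>k .
\end{equation}
Let $e_{jk}$ be the matrix units. The operator $T_0^{-1}$ is the product of the factors $1+(T_0^{-1})_{jk}e_{jk}$, $j>k$, taken in order of increasing $k$. Divide $(0,t_1)$ into consecutive intervals, one for each factor.

Consider the interval $I$ of a factor $1+Xe_{jk}$. With the notation of Lemma 7 and $\delta>0$, put
\[
u=\delta^{-\e}\sum_p\sigma_p^{1/2}\varphi_pu_p,\qquad v=\e\,\delta^{\e}\sum_p\sigma_p^{1/2}\varphi_pv_p .
\]
Then $\e\int_Iu\otimes v\,dt=X$. We apply Lemma 8(i) to $V_j$ and Lemma 8(ii) to $V_k$. For $\e=1$, the first hypothesis is automatic and the second holds for small $\delta$. For $\e=-1$, the second is automatic and the first holds for small $\delta$.

We obtain $a_j,a_k$ with $V_j^{-1}a_j=u$ and $V_k^\dagger a_k=v$, and we set the other components of $a$ to zero on $I$. Since $e_{jk}^2=0$, the flow \eqref{That} over $I$ multiplies $\hat T$ on the right by $1+Xe_{jk}$. After the last interval $\hat T=T_0T_0^{-1}=1$. So $T(t_1)=1$ and $U(t_1)=0$.
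\end{proof}

\begin{proof}[Proof of Theorem 6]
For $X=T_{21}$, equation \eqref{Tflow} reads
\[
X_t=(B_2+Y_2)X-X(B_1+Y_1)+C_{21},
\]
where $B_j,Y_j$ are the diagonal entries of $B,Y$. At a fixed time let $X=\sum_p\sigma_pu_p\otimes v_p$, and put $\alpha_{pi}=\langle u_p,a_{2i}\rangle$ and $\beta_{pi}=\langle v_p,a_{1i}\rangle$. By \eqref{IPi},
\[
{\rm Re}\langle u_p,X_tv_p\rangle=\frac12\sum_i\e_i\Big(-\sigma_p|\alpha_{pi}|^2+\sigma_p|\beta_{pi}|^2+2\,{\rm Re}\,\alpha_{pi}\bar\beta_{pi}\Big).
\]
The Hermitian form in brackets has eigenvalues $\pm(1+\sigma_p^2)^{1/2}$. Hence
\begin{equation}\label{speed}
\frac{|{\rm Re}\langle u_p,X_tv_p\rangle|}{(1+\sigma_p^2)^{1/2}}\le\frac12\sum_i\big(|\alpha_{pi}|^2+|\beta_{pi}|^2\big).
\end{equation}
To avoid differentiating singular values, we use
\[
g_\delta(\lambda)=\frac12\int_0^\lambda\frac{d\mu}{\sqrt{(\mu+\delta)(\mu+1)}},\qquad\delta>0 .
\]
This function is holomorphic near $[0,\infty)$, and $X^\dagger X$ is smooth in the trace norm. Therefore
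\[
\frac{d}{dt}\tr g_\delta(X^\dagger X)=\sum_p\frac{\sigma_p}{(\sigma_p^2+\delta)^{1/2}}\,\frac{{\rm Re}\langle u_p,X_tv_p\rangle}{(1+\sigma_p^2)^{1/2}} .
\]
By \eqref{speed} and Bessel's inequality, the modulus of the right side is at most $\frac12\|a\|_{L^2}^2$. As $\delta\downarrow0$, $g_\delta(\sigma^2)$ increases to $\arsinh\sigma$. Integrating in $t$ and passing to the limit gives \eqref{lower}.

To attain the bound, write $-(T_0)_{21}=\sum_p\sigma_pu_p\otimes v_p$ with $\sigma_p=\sinh\theta_p$. We repeat the proof of Theorem 5, which now has a single interval and $V_0=1$, with
\[
u=\sum_p\mu_p^{1/2}\varphi_pu_p,\qquad v=\e\sum_p\nu_p^{1/2}\varphi_pv_p,\qquad \mu_p=\sigma_pe^{\e\theta_p},\quad\nu_p=\sigma_pe^{-\e\theta_p}.
\]
Again $\e\int u\otimes v\,dt=-(T_0)_{21}$. The hypotheses of Lemma 8 hold, because
\[
1+\e\mu_p=e^{\e\theta_p}\cosh\theta_p\ge\tfrac12,\qquad 1-\e\nu_p=e^{-\e\theta_p}\cosh\theta_p\ge\tfrac12 .
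\]
So $U(t_1)=0$. Put $s_p(t)=\int_0^t\varphi_p^2$. On the support of $\varphi_p$, formula \eqref{VV} gives
\[
\|a_2\|^2=\langle u,V_2^\dagger V_2u\rangle=\frac{\mu_p\varphi_p^2}{1+\e\mu_ps_p},\qquad
\|a_1\|^2=\langle v,(V_1^\dagger V_1)^{-1}v\rangle=\frac{\nu_p\varphi_p^2}{1-\e\nu_ps_p}.
\]
Integrating and summing, we find
\[
\mathcal E=\e\sum_p\log\frac{1+\e\mu_p}{1-\e\nu_p}=2\sum_p\theta_p=2\theta(U_0).
\]
Time reversal gives the source that carries $0$ to $U_0$.
\end{proof}

\begin{example}
For the DSI equation of Example 1, take $T_{21}=\sigma\,u\otimes v$ with $\sigma>0$ and unit vectors $u,v\in\cS$. Then $F=TT^\dagger-1$ has rank two, and \eqref{R} and \eqref{UPhi} give
\[
r(x,y)=\frac{-2\sigma\,v(x+y)\,\overline{u(x-y)}}{1+\sigma^2\int_{-\infty}^{x+y}|v|^2\,\int_{x-y}^{\infty}|u|^2}.
\]
A similar rank one formula, for another boundary condition, is given by Nizhnik\cite{Niz23}. By Theorem 6, the least energy that creates or annihilates this wave is $2\arsinh\sigma$. It does not depend on $u$, on $v$, on the time allowed, or on the number and signs of the sources.
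\end{example}

\section{Conclusion}

Volterra factorization of a positive operator, combined with variation of constants, gives all localized solutions of the Hermitian extended matrix KP equations with a first order Lax operator. Both types become linear in the scattering data and are globally solvable for Schwartz data of any size. In the first type, one source of a fixed sign connects any two Schwartz potentials. For $2\times2$ matrices, which include the DSI equation, the cost of creating or annihilating a potential is exactly $2\theta(U)$, and additional sources do not lower it.

The proofs use the Hermitian reduction, the decay of the fields and the distinct real entries of $J$. They do not cover nondecaying solitons or the DSII equation. We have not determined the minimal energy between two nonzero potentials, for which \eqref{lower} is a lower bound, nor the minimal energy for $n\ge3$.

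\end{document}
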